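\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ov}{\overline}

\title{Word problem and parabolic subgroups beyond Dyer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A marked group has Property $\DD$ if its word problem is solved by merging syllables and applying braid moves, as in Coxeter groups and right-angled Artin groups.
Paris and Soergel proved that Dyer groups have this property and that strongly marked groups with this property are quasi-Dyer groups, and they left the converse open.
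We determine all marked groups with Property $\DD$, with no hypothesis on the generating set.
The answer is a family of presentations singled out by three conditions on a labelled graph.
In particular the converse fails, already for three generators, although we show that all quasi-Dyer systems are strongly marked.
We also extend the theorem on intersections of parabolic subgroups from Dyer groups to all quasi-Dyer groups, at the cost of a small and necessary enlargement of the class of subgroups.

\smallskip\noindent
{\bf AMS Subject Classification\ \ } Primary: 20F55, 20F10. Secondary: 20E06, 20F36.

\smallskip\noindent
{\bf Keywords\ \ } Coxeter groups, Dyer groups, quasi-Dyer groups, periagroups, word problem, parabolic subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Tits \cite{Tits} solved the word problem in Coxeter groups by means of two moves: deleting a square and applying a braid relation.
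The solution of Green \cite{Green} for graph products has the same shape, the first move being now the merging of two adjacent syllables.
In both cases the moves turn every word into a geodesic and connect any two geodesics with the same endpoints.
Paris and Soergel \cite{PS} call this behaviour \emph{Property $\DD$}, and they ask which marked groups have it.

The known results bound the answer from both sides.
On one side, the groups introduced by Dyer \cite{Dyer} have Property $\DD$ \cite[Theorem 2.2]{PS}, and Genevois \cite[Section 5.3]{Gen} obtained the same solution to the word problem for \emph{periagroups}, in which the cyclic vertex groups of Dyer groups are replaced by arbitrary groups.
On the other side, a group with Property $\DD$ whose generating set satisfies an independence condition (a \emph{strongly marked} group) is a \emph{quasi-Dyer group} \cite[Theorem 2.3]{PS}.
Between the two, Paris and Soergel establish Property $\DD$ for the quasi-Dyer groups on two generators \cite[Proposition 2.4]{PS}.
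They leave open whether all quasi-Dyer systems are strongly marked, and whether all of them have Property $\DD$.

We answer the original question completely, for arbitrary marked groups (see Theorem \ref{main}).
The syllables of a group with Property $\DD$ always fall into subgroups, which need not be cyclic, and the group is presented by commutations between these subgroups and by braid relations between involutions.
Such a presentation yields Property $\DD$ exactly when the braid relations issuing from each subgroup of order greater than $2$ form a rooted tree with odd labels, whose other vertices have order $2$, and in which every commutation is inherited by the parent.

Both open questions are then settled (see Theorem \ref{qd}).
Every quasi-Dyer system is strongly marked, but some do not have Property $\DD$, and one reads on the defining graph which ones do.
We also obtain an intrinsic characterization of Dyer systems (see Proposition \ref{char}).

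The other main result of \cite{PS} states that intersections of parabolic subgroups in a Dyer group of finite type are parabolic.
Genevois \cite{Gen} proves this for two parabolic subgroups of a periagroup, and an example of Nuida \cite{Nuida} shows that it fails for infinite families in Coxeter groups of infinite rank.
We extend the result to all quasi-Dyer groups (see Theorem \ref{inter}).
For this the involutions occurring in the braid relations have to be admitted as generators of parabolic subgroups; otherwise the statement is false, even in the presence of Property $\DD$ (see Example \ref{exinter}).

Section \ref{sec2} contains the definitions and the precise statements.
The conditions of the classification are shown to be sufficient in Section \ref{sec3} and necessary in Section \ref{sec4}.
Section \ref{sec5} deals with quasi-Dyer systems and Section \ref{sec6} with their parabolic subgroups.

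\section{Definitions and statements}\label{sec2}

We begin with the terminology of \cite{PS}.
A \emph{marked group} $(G,X)$ is a group with a generating set; it is of \emph{finite type} if $X$ is finite.
A \emph{syllable}, or \emph{letter}, is a power of an element of $X$ which is different from $1$, and $S(X)$ is the set of letters.
A \emph{word} $w$ is a finite sequence of letters, $\ov w\in G$ is their product, and $w^{-1}$ is obtained by reversing $w$ and inverting its letters.
A \emph{factor} of $w$ is a block of consecutive letters.
The \emph{syllabic length} $\lg(g)$ is the least length of a word representing $g$, and $w$ is \emph{reduced} if its length is $\lg(\ov w)$.
We write $[s,t]_m$ for the alternating word $(s,t,s,\dots)$ with $m$ letters.

\begin{defin}
An \emph{M-operation of type I} replaces a factor $(s,t)$ with $st\in S(X)\cup\{1\}$ by $(st)$, or deletes it if $st=1$.
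An \emph{M-operation of type II} replaces a factor $[s,t]_m$, $m\ge2$, by $[t,s]_m$, provided these two words are reduced and represent the same element.
The marked group has \emph{Property $\DD$} if
\begin{itemize}
\item[(a)] every word which no sequence of M-operations shortens is reduced, and
\item[(b)] any two reduced words representing the same element are connected by M-operations of type II.
\end{itemize}
It is \emph{strongly marked} if $1\notin X$ and $st\notin S(X)\cup\{1\}$ whenever the letters $s,t$ are powers of two distinct elements of $X$.
\end{defin}

Property $\DD$ depends only on the pair $(G,S(X))$.
The pairs which occur are described by the following objects.

\begin{defin}
A \emph{datum} $\Delta$ consists of a simplicial graph $\Gamma$ with vertex set $V$, an integer label $m(e)\ge2$ on each edge $e$, a non-trivial group $G_v$ for each $v\in V$, and, for each edge $e=\{u,v\}$ with $m(e)\ge3$, two elements $z_{e,u}\in G_u$ and $z_{e,v}\in G_v$ of order $2$.
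The edges with $m(e)\ge3$ are the \emph{braid edges}, and $\Gamma_{\ge3}$ is the graph with vertex set $V$ which they form.
We denote by $\lk(v)$ the set of vertices joined to $v$ by an edge labelled $2$.
A vertex $v$ is \emph{thin} if $|G_v|=2$ and \emph{thick} otherwise.
The group $G(\Delta)$ is the quotient of the free product of the $G_v$ by the relations
\[
[G_u,G_v]=1\ \text{ for }u\in\lk(v)\,,\qquad (z_{e,u}z_{e,v})^{m(e)}=1\ \text{ for each braid edge }e=\{u,v\}\,.
\]
We set $S(\Delta)=\bigsqcup_{v\in V}(G_v\setminus\{1\})$.
\end{defin}

Coxeter groups correspond to data without thick vertices, graph products to data without braid edges, and periagroups to data in which both ends of each braid edge are thin.
Suppose now that each $G_v$ is cyclic, with a chosen generator $x_v$, and let $X=\{x_v\mid v\in V\}$.
Then $z_{e,v}$ is the only involution of $G_v$, and we denote it by $z_v$.
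The pair $(G(\Delta),X)$ is a \emph{Dyer system} if each braid edge has two thin ends.
It is a \emph{quasi-Dyer system} if each braid edge has at least one thin end, and two when its label is even.

\begin{defin}
A datum is \emph{admissible} if each connected component $T$ of $\Gamma_{\ge3}$ which contains a thick vertex $r$ satisfies the following conditions.
\begin{itemize}
\item[(A1)] $T$ is a tree and $r$ is its only thick vertex.
\item[(A2)] All edges of $T$ have odd labels.
\item[(A3)] $\lk(u)\subset\lk(u^-)$ for each vertex $u\ne r$ of $T$, where $u^-$ is the neighbour of $u$ in $T$ in the direction of $r$.
\end{itemize}
\end{defin}

There is no condition on the other components, on the group $G_r$, or on the choice of the involutions $z_{e,r}$.
Our main result is proved in Sections \ref{sec3} and \ref{sec4}.

\begin{thm}\label{main}
A marked group $(G,X)$ has Property $\DD$ if and only if there exist an admissible datum $\Delta$ and an isomorphism $G(\Delta)\to G$ which maps $S(\Delta)$ onto $S(X)$.
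In that case $\Delta$ is determined by $(G,S(X))$ up to isomorphism.
\end{thm}

Every admissible datum occurs, since one may take $X=S(\Delta)$.
In Section \ref{sec5} we deduce the following.

\begin{thm}\label{qd}
\begin{itemize}
\item[(1)] Every quasi-Dyer system is strongly marked.
\item[(2)] A quasi-Dyer system has Property $\DD$ if and only if its datum is admissible.
\item[(3)] Every strongly marked group with Property $\DD$ is a quasi-Dyer system with admissible datum.
\end{itemize}
\end{thm}

\begin{expl}
On two generators all quasi-Dyer data are admissible.
On three generators each of the three conditions can fail.
The system
\[
\langle x,y,y'\mid x^2=y^4=y'^4=(xy^2)^3=(xy'^2)^3=1\rangle
\]
violates (A1).
For $k\ge2$, the system
\[
\langle x,x',y\mid x^2=x'^2=y^4=(xy^2)^3=(xx')^k=1\rangle
\]
has Property $\DD$ if and only if $k$ is odd: (A3) fails for $k=2$, and (A2) fails for even $k\ge4$.
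For $k=2$, the words $(y,x,y^2,x',y^2,x,y)$ and $(y^3,x,y^2,x',y^2,x,y^3)$ represent the same element, and no M-operation applies to them.
\end{expl}

The remaining statements are proved in Section \ref{sec6}.

\begin{prop}\label{char}
A strongly marked group $(G,X)$ is a Dyer system if and only if it has Property $\DD$ and each coset $g\langle x\rangle$, with $g\in G$ and $x\in X$, has a unique element of minimal syllabic length.
\end{prop}

\begin{defin}
Let $(G,X)$ be a quasi-Dyer system.
A vertex is \emph{split} if it is thick and lies on a braid edge.
Set $X^+=X\cup\{z_v\mid v\text{ split}\}$.
A \emph{parabolic subgroup} is a conjugate of a subgroup generated by a subset of $X$, and a \emph{refined parabolic subgroup} is a conjugate of a subgroup generated by a subset of $X^+$.
\end{defin}

\begin{thm}\label{inter}
Let $(G,X)$ be a quasi-Dyer system and let $\{P_i\mid i\in I\}$ be a non-empty family of refined parabolic subgroups.
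If $X$ or $I$ is finite, then $\bigcap_{i\in I}P_i$ is a refined parabolic subgroup.
\end{thm}

For a Dyer system $X^+=X$, and the statement is \cite[Theorem 2.10 and Lemma 6.2]{PS}.
In general the word ``refined'' cannot be removed.

\begin{expl}\label{exinter}
Let $G$ be generated by $x_1,x_2,y_1,y_2$ subject to
\[
x_i^2=y_i^4=(x_iy_i^2)^3=1\quad(i=1,2)\,,\qquad [y_1,y_2]=[x_1,y_2]=[x_2,y_1]=1\,.
\]
The datum is admissible, so this marked group has Property $\DD$.
Conjugating $\langle x_1,y_2\rangle$ by $x_1y_1^2$ shows that $\langle y_1^2,y_2\rangle$ is parabolic, and by symmetry so is $\langle y_1,y_2^2\rangle$.
Both lie in $\langle y_1,y_2\rangle\cong(\Z/4\Z)^2$ (see Lemma \ref{wp}), and their intersection is a Klein four-group.
It is not parabolic, because a subset of $\{x_1,x_2,y_1,y_2\}$ generates either a group with an element of order $4$, or a group of order at most $2$, or an infinite dihedral group.
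\end{expl}

\section{Admissible data}\label{sec3}

In this section we prove that admissible data yield Property $\DD$.
Since we do not yet know that $S(\Delta)$ embeds in $G(\Delta)$, we work with words on the abstract alphabet $S(\Delta)$ and with the operations given by the presentation.

A \emph{$\Delta$-operation of type I} replaces a factor $(s,t)$ with $s,t$ in the same $G_v$ by $(st)$, or deletes it if $st=1$.
A \emph{$\Delta$-operation of type II} is either a \emph{commutation} $(s,t)\to(t,s)$, where $s\in G_u$, $t\in G_v$ and $u\in\lk(v)$, or a \emph{braid move} $[z_{e,u},z_{e,v}]_{m(e)}\to[z_{e,v},z_{e,u}]_{m(e)}$.
Two words are \emph{equivalent} if they are connected by $\Delta$-operations of type II.
A word is \emph{$\Delta$-reduced} if no equivalent word admits a $\Delta$-operation of type I.
We say that $\Delta$ has the \emph{word property} if any two $\Delta$-reduced words representing the same element of $G(\Delta)$ are equivalent.
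In this language the theorem of Tits reads as follows (see also \cite[Theorem 3.4.2]{Davis}).

\begin{thm}[Tits \cite{Tits}]\label{tits}
A datum without thick vertices has the word property.
\end{thm}

For $U\subset V$ we denote by $\Delta_U$ the restriction of $\Delta$ to the full subgraph spanned by $U$.

\begin{lem}\label{wp}
Suppose that $\Delta$ has the word property.
\begin{itemize}
\item[(1)] $S(\Delta)$ embeds in $G(\Delta)\setminus\{1\}$, the $\Delta$-reduced words are the reduced words, and the $\Delta$-operations are the M-operations. In particular $(G(\Delta),S(\Delta))$ has Property $\DD$.
\item[(2)] For $U\subset V$ the homomorphism $G(\Delta_U)\to G(\Delta)$ is injective, and every reduced word representing an element of its image is a word on $S(\Delta_U)$.
\end{itemize}
\end{lem}

\begin{proof}
Words of length at most $1$ are $\Delta$-reduced and pairwise inequivalent, which gives the embedding.
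Every word can be made $\Delta$-reduced without being lengthened, and all $\Delta$-reduced words representing a given element have the same length.
So they are the reduced words.

The two sides of a $\Delta$-operation of type II form a whole equivalence class and are $\Delta$-reduced, hence every $\Delta$-operation is an M-operation.
Conversely, if $s,t$ lie in distinct vertex groups, then $(s,t)$ is $\Delta$-reduced, so $st\notin S(\Delta)\cup\{1\}$.
If $[s,t]_n\to[t,s]_n$ is an M-operation, then the two words are equivalent, so $[s,t]_m\to[t,s]_m$ is a $\Delta$-operation for some $m\le n$.
If $m<n$, applying it at the beginning of $[s,t]_n$ creates two equal consecutive letters, which is impossible in a reduced word.
This proves (1).

Part (2) holds because a $\Delta$-operation applied to a word on $S(\Delta_U)$ is a $\Delta_U$-operation.
\end{proof}

\begin{lem}\label{amalg}
Let $A$ and $K$ be groups with a common subgroup $Z$, and let $H\le A$ centralize $Z$ and meet it trivially.
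Set $C=Z\times H$.
Let $\Omega\subset K\setminus Z$ be such that each element of $K\setminus Z$ is uniquely of the form $\zeta\omega\zeta'$ with $\zeta,\zeta'\in Z$ and $\omega\in\Omega$.
Suppose that
\[
g_0\omega_1g_1\cdots\omega_ng_n=g_0'\omega_1'g_1'\cdots\omega_{n'}'g_{n'}'\quad\text{in }A*_C(K\times H)\,,
\]
where $\omega_i,\omega_i'\in\Omega$, $g_i,g_i'\in A$, $g_i\notin C$ for $0<i<n$, and $g_i'\notin C$ for $0<i<n'$.
Then $n=n'$ and $\omega_i=\omega_i'$ for all $i$.
Moreover, if $\varphi:A\to G'$ is a homomorphism and $k_1,\dots,k_n\in G'$ centralize $\varphi(H)$, then
\[
\varphi(g_0)k_1\varphi(g_1)\cdots k_n\varphi(g_n)=\varphi(g_0')k_1\varphi(g_1')\cdots k_n\varphi(g_n')\,.
\]
\end{lem}

\begin{proof}
Let $g$ be the common value.
In the Bass--Serre tree \cite{Serre}, the edges $g_0C$, $g_0\omega_1C$, $g_0\omega_1g_1C,\dots$ form a path of length $2n$ without backtracking from $A$ to $gA$.
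The second expression gives the same path.
So $n=n'$ and, if $n\ge1$, there are $c_i,d_i\in C$ with
\[
g_0'=g_0c_1\,,\quad \omega_i'=c_i^{-1}\omega_id_i\,,\quad g_i'=d_i^{-1}g_ic_{i+1}\quad(1\le i\le n)\,,
\]
where $c_{n+1}=1$.
Projecting the middle equality to $K$ gives $\omega_i=\omega_i'$ and $c_i,d_i\in H$.
Projecting it to $H$ then gives $c_i=d_i$.
The last assertion follows.
\end{proof}

In the next proof, Case 1 recovers the theorem of Genevois on periagroups, and Case 2 extends the treatment of two generators in \cite[Section 5]{PS}, where the same amalgam and the same orientation of the braid move appear.

\begin{prop}\label{suff}
Every admissible datum has the word property.
\end{prop}

\begin{proof}
Restrictions of admissible data are admissible, and an equality in $G(\Delta)$ already holds in $G(\Delta_U)$ for some finite $U$.
So we may assume that $V$ is finite.
We argue by induction on the sum of the numbers of vertices, of thick vertices and of braid edges.
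By Theorem \ref{tits} we may assume that there is a thick vertex $r$.
Let $T$ be its component in $\Gamma_{\ge3}$, and let $w,w'$ be $\Delta$-reduced words representing the same element.

\smallskip\noindent
\emph{Case 1: $T=\{r\}$.}
Let $\Delta'=\Delta_{V\setminus\{r\}}$, $A=G(\Delta')$, $L=\lk(r)$ and $H=G(\Delta_L)\le A$.
Then $G(\Delta)=A*_H(G_r\times H)$.
Write $w=w_0\cdot(a_1)\cdot w_1\cdots(a_n)\cdot w_n$, where $a_i\in G_r$ and the $w_i$ are words on $S(\Delta')$.
Each $w_i$ is $\Delta'$-reduced.
If $\ov{w_i}\in H$ with $0<i<n$, then $w_i$ is a word on $S(\Delta_L)$ by Lemma \ref{wp}, and commutations bring $a_i$ and $a_{i+1}$ together, a contradiction.
The same holds for $w'$, so Lemma \ref{amalg} applies with $Z=1$ and $\Omega=G_r\setminus\{1\}$.
In particular $w$ and $w'$ have the same sequence $(a_1,\dots,a_n)$ of letters in $G_r$.

Let $\Delta^\circ$ be the admissible datum obtained by replacing $G_r$ with a group $\{1,\rho\}$, and let $w^\circ,w'^\circ$ be obtained by replacing each $a_i$ with $\rho$.
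By Lemma \ref{amalg} these words represent the same element of $G(\Delta^\circ)$.
Operations of type II on a word correspond bijectively to those on its image and preserve the sequence $(a_1,\dots,a_n)$, and an operation of type I applies to the word if and only if one applies to its image.
So $w^\circ$ and $w'^\circ$ are $\Delta^\circ$-reduced, they are equivalent by induction, and hence $w$ and $w'$ are equivalent.

\smallskip\noindent
\emph{Case 2: $T\ne\{r\}$.}
Let $u\in T$ be as far as possible from $r$, so that $e=\{u,u^-\}$ is the only braid edge at $u$.
Write $m=m(e)$, $G_u=\{1,x\}$ and $z=z_{e,u^-}$.
Let $\Delta'=\Delta_{V\setminus\{u\}}$, $A=G(\Delta')$, $L=\lk(u)$, $H=G(\Delta_L)\le A$ and $Z=\langle z\rangle$.
By (A3), $H$ centralizes $G_{u^-}$, and by Lemma \ref{wp}, $H\cap G_{u^-}=1$.
Comparing presentations gives
\[
G(\Delta)=A*_{Z\times H}(K\times H)\,,\qquad K=\langle x,z\mid x^2=z^2=(xz)^m=1\rangle\,.
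\]
As $m$ is odd, the elements $\ov{[x,z]_j}$ with $j$ odd and $1\le j\le m-2$ form a set $\Omega$ as in Lemma \ref{amalg}.

Replace $w$ by an equivalent word with as few letters $x$ as possible, and write $w=w_0\cdot(x)\cdot w_1\cdots(x)\cdot w_N$, where the $w_i$ are words on $S(\Delta')$.
Let $0<i<N$.
As in Case 1, $\ov{w_i}\notin H$.
If $\ov{w_i}\in zH$, then the letters of $w_i$ lie in $G_{u^-}$ or in $S(\Delta_L)$ by Lemma \ref{wp}.
Since $w_i$ is $\Delta'$-reduced, commutations turn it into $(z)$ followed by a word on $S(\Delta_L)$.
Push these words on $S(\Delta_L)$ to the right, across the letters $x$ and $z$, until they reach a $w_k$ with $k=N$ or $\ov{w_k}\notin Z\times H$.
Now $w$ has the form
\[
y_0\cdot[x,z]_{j_1}\cdot y_1\cdots[x,z]_{j_n}\cdot y_n\,,
\]
where the $j_i$ are odd, the $y_i$ are words on $S(\Delta')$, and $\ov{y_i}\notin Z\times H$ for $0<i<n$.
We have $j_i\le m-2$, since otherwise the move $[x,z]_m\to[z,x]_m$ would decrease the number of letters $x$.
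Bring $w'$ to the same form.

Let $\tilde\Delta$ be the admissible datum obtained by erasing the edge $e$.
In $G(\tilde\Delta)$ both $x$ and $z$ still centralize $H$.
So, by Lemma \ref{amalg}, $w$ and $w'$ represent the same element of $G(\tilde\Delta)$.
Every $\tilde\Delta$-operation is a $\Delta$-operation.
Thus $w$ and $w'$ are $\tilde\Delta$-reduced, and they are equivalent by induction.
\end{proof}

Proposition \ref{suff} and Lemma \ref{wp} give the ``if'' part of Theorem \ref{main}.
They also give the uniqueness of $\Delta$, since a datum is determined by its operations.

\section{Marked groups with Property $\DD$}\label{sec4}

Throughout this section $(G,X)$ has Property $\DD$, $S=S(X)$, and ``operation'' means M-operation.
A set of words is \emph{sealed} if it is stable under operations of type II and none of its members admits an operation of type I.
A word $w$ is \emph{rigid} if $\{w\}$ is sealed.
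Property $\DD$ implies the following principle, on which all our arguments rest.
\begin{equation}\label{seal}
\begin{minipage}{0.85\linewidth}
\emph{A member $w$ of a sealed set $\CC$ is reduced, and $\CC$ contains every word of the same length which represents $\ov w$.}
\end{minipage}
\end{equation}

We first show that the syllables always fall into subgroups.
This replaces the hypothesis of being strongly marked.

\begin{lem}\label{vertex}
There is a family $(G_v)_{v\in V}$ of non-trivial subgroups such that $S$ is the disjoint union of the sets $G_v\setminus\{1\}$, and such that $s,t\in S$ satisfy $st\in S\cup\{1\}$ if and only if they lie in the same $G_v$.
\end{lem}

\begin{proof}
The set $S_1=S\cup\{1\}$ is stable under taking powers.
Let $a,b,c\in S$ with $ab\in S_1$ and $b^{-1}c\in S_1$, and suppose that $ac\notin S_1$.
Then $(a,c)$ and $(ab,b^{-1}c)$ are distinct reduced words representing $ac$, so they differ by an exchange of the two letters, and $ab=c$.
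Hence $ac=a^2b$, and $a^2\ne1$.
Now $(a^2,b)$ is a reduced word for $ac$ distinct from $(a,c)$, so $a^2=c$ and $ac=a^3\in S_1$, a contradiction.

It follows that the relation $s\sim t\Leftrightarrow s^{-1}t\in S_1$ is transitive, hence an equivalence relation on $S$.
We have $s\sim s^{-1}$, and, if $s\sim t$ with $s\ne t$, then $s^{-1}\sim s^{-1}t$.
So each class, together with $1$, is a subgroup, and the lemma follows.
\end{proof}

We call the $G_v$ the \emph{vertex groups}.
A letter is \emph{thin} if its vertex group has order $2$ and \emph{thick} otherwise.
The next two lemmas adapt \cite[Lemmas 4.1 and 4.2]{PS} to arbitrary vertex groups.

\begin{lem}\label{comm}
Let $u\ne v$.
If some letter of $G_u$ commutes with some letter of $G_v$, then $G_u$ commutes with $G_v$.
\end{lem}

\begin{proof}
Let $s\in G_u$ and $t\in G_v$ be commuting letters.
By symmetry it suffices to show that every $a\in G_u$ commutes with $t$.
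If $a$ does not, then $as\ne1$, and either $(a,t,a^{-1})$ is rigid, or $a=a^{-1}$ and $\{(a,t,a),(t,a,t)\}$ is sealed.
The word $(as,t,(as)^{-1})$ represents the same element and is none of these words, against \eqref{seal}.
\end{proof}

\begin{lem}\label{braid}
For $s,t\in S$ there is at most one $m$ such that $[s,t]_m\to[t,s]_m$ is an operation of type II.
If it exists and $m\ge3$, then $s$ and $t$ have order $2$.
\end{lem}

\begin{proof}
If $m<n$ were two such integers, applying the first operation at the beginning of the reduced word $[s,t]_n$ would create two equal consecutive letters.
Suppose $m\ge3$.
Then $s$ and $t$ lie in distinct vertex groups and do not commute.
Let $c=[t,s]_{m-1}$ and let $t'$ be the last letter of $[t,s]_m$.
From $s\,\ov c=\ov c\,t'$ we see that $(s^{-1})\cdot c$ and $c\cdot(t'^{-1})$ represent the same element, so $(s^{-1})\cdot c$ is not rigid.
An operation on it must involve at least three letters, and it cannot take place inside $c$.
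So $(s^{-1},t,s)$ is alternating, that is, $s^2=1$.
Likewise $t^2=1$.
\end{proof}

For letters $s,t$ in distinct vertex groups, let $m(s,t)$ be the integer of Lemma \ref{braid}, or $\infty$ if there is none.
We write $s\perp t$ if $m(s,t)=2$, and we say that $s$ and $t$ are \emph{apart} if $3\le m(s,t)\le\infty$.
By Lemma \ref{comm} both relations depend only on the vertex groups.
A word is rigid if and only if its consecutive letters are apart and it has no factor $[s,t]_{m(s,t)}$ with $3\le m(s,t)<\infty$.
We will also use the following consequence of Property $\DD$.
If $Y$ is a set of letters of order $2$ in distinct vertex groups, then operations preserve words on $Y$, so all reduced words representing elements of $\langle Y\rangle$ are words on $Y$.

If $3\le m=m(s,t)<\infty$, we set $c(s,t)=[t,s]_{m-1}$.
This word is rigid and begins with $(t,s)$.
If $m$ is even, $\ov{c(s,t)}$ commutes with $s$.
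If $m$ is odd, $c(s,t)$ also ends with $(t,s)$, and
\begin{equation}\label{conj}
s\;\ov{c(s,t)}=\ov{c(s,t)}\;t\,.
\end{equation}
Products of such elements along paths are the tool of Brink \cite{Brink} for describing centralizers of reflections in Coxeter groups, and we borrow the idea from there.

\begin{defin}
A \emph{branch} is a sequence $(s_0,\dots,s_n)$, $n\ge0$, of letters of order $2$ such that $s_0$ is thick, $s_1,\dots,s_n$ are thin, each $m(s_{i-1},s_i)$ is finite and odd, and $s_{i-1}\ne s_{i+1}$ for $0<i<n$.
It is \emph{monotone} if $t\perp s_i$ implies $t\perp s_{i-1}$, for all $t\in S$ and $1\le i\le n$.
A \emph{successor} of the branch is a letter $x$ with $3\le m(s_n,x)<\infty$ and, if $n\ge1$, $x\ne s_{n-1}$.
\end{defin}

Fix a monotone branch $(s_0,\dots,s_n)$.
Let $R$ be the vertex group of $s_0$, choose $a\in R\setminus\{1,s_0\}$, and set
\[
\pi=(a)\cdot c(s_0,s_1)\cdots c(s_{n-1},s_n)\,,\qquad \pi'=(as_0)\cdot c(s_0,s_1)\cdots c(s_{n-1},s_n)\,.
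\]
Let $p=s_n$ and let $q$ be the last letter of $\pi$.
Thus $q=a$ if $n=0$, while for $n\ge1$ we have $q=s_{n-1}$ and $\pi$ ends with $(p,q)$.
In both cases $q\ne p$, and \eqref{conj} gives $\ov{\pi'}=\ov\pi\,p$.

\begin{lem}\label{probe}
\begin{itemize}
\item[(1)] We never have $s_i\perp s_j$ or $s_i\perp a$.
\item[(2)] The word $\pi$ is rigid.
\item[(3)] If $\ov w$ commutes with $p$, then $\pi\cdot w\cdot\pi^{-1}$ lies in no sealed set whose members all begin with $a$. In particular it is not rigid.
\end{itemize}
\end{lem}

\begin{proof}
Either relation in (1) gives $s_i\perp s_0$, by monotonicity or by Lemma \ref{comm}.
Monotonicity then gives $s_0\perp s_0$, which is absurd.

Around the junctions between its blocks, $\pi$ reads $(a,s_1,s_0)$ or $(s_i,s_{i-1},s_{i+1},s_i)$.
At each junction the letter on the right is thin and differs from the one on the left, so the two are apart by (1).
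No three consecutive letters across a junction alternate.
This proves (2).

In (3), the word $\pi'\cdot w\cdot\pi'^{-1}$ has the same length, represents the same element, and does not begin with $a$.
So \eqref{seal} applies.
\end{proof}

\begin{lem}\label{centr}
Let $Y$ be a set of letters of order $2$ in distinct vertex groups, with $p\in Y$ and $q\notin Y$.
Let $Y_0=\{p\}\cup\{y\in Y\mid y\perp p\}$, and suppose that each letter of $Y\setminus Y_0$ is apart from $q$.
Then the centralizer of $p$ in $\langle Y\rangle$ is $\langle Y_0\rangle$.
\end{lem}

\begin{proof}
Suppose not, and let $g\in\langle Y\rangle\setminus\langle Y_0\rangle$ commute with $p$, with $\lg(g)$ minimal.
Every reduced word $w$ for $g$ is a word on $Y$ whose first and last letters lie outside $Y_0$.
It has at least two letters, since a letter of $Y$ commuting with $p$ lies in $Y_0$.
Write $w=(y_1,y_2,\dots)$ and consider $\pi\cdot w\cdot\pi^{-1}$.
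The letters $q$ and $y_1$ are apart.
The triples across the first junction are $(q,y_1,y_2)$ and, if $n\ge1$, $(p,q,y_1)$; they do not alternate, as $y_2\ne q$ and $y_1\ne p$.
The second junction is symmetric.
So every operation takes place inside $w$, and the words $\pi\cdot w\cdot\pi^{-1}$, for $w$ reduced representing $g$, form a sealed set.
This contradicts Lemma \ref{probe}\,(3).
\end{proof}

\begin{prop}\label{extend}
If $x$ is a successor of the monotone branch $(s_0,\dots,s_n)$, then $(s_0,\dots,s_n,x)$ is a monotone branch.
\end{prop}

\begin{proof}
Write $m=m(p,x)$ and $c=c(p,x)$.
Each of the following steps is proved for all monotone branches and all successors.

\smallskip\noindent
\emph{Step 1: if $x$ is apart from $q$, then $m$ is odd and $x$ is thin.}
By Lemma \ref{centr}, the centralizer of $p$ in $\langle p,x\rangle$ is $\{1,p\}$.
If $m$ were even, it would contain $\ov c$, which has syllabic length $m-1\ge3$.
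So $m$ is odd.
If $x$ is thick, choose $b\notin\{1,x\}$ in its vertex group.
The word $\pi\cdot c\cdot(b)$ is rigid: the pairs $(q,x)$ and $(p,b)$ at the junctions are apart, and none of $(p,q,x)$, $(q,x,p)$, $(x,p,b)$ alternates.
But it represents the same element as $\pi'\cdot c\cdot(xb)$, against \eqref{seal}.

When $n=0$ every successor is apart from $q=a$.
So Step 1 shows in particular that $m(z,t)$ is odd whenever $z$ is thick and $3\le m(z,t)<\infty$.

\smallskip\noindent
\emph{Step 2: $x$ is not in the vertex group of $q$.}
Otherwise $n=1$, and the set $N$ of letters $z\in R$ with $m(z,p)<\infty$ contains the two distinct elements $s_0$ and $x$.
All letters of $R$ are apart from $p$.
Let $z,z'$ be any distinct elements of $N$.
They have order $2$, and $k=m(z,p)$ and $k'=m(z',p)$ are odd.
Put $y=zz'$ and
\[
w=[p,z]_{k-2}\cdot(y)\cdot[p,z']_{k'-2}\,.
\]
Then $\ov w=\ov{c(z,p)}\;\ov{c(z',p)}^{\,-1}$, so $z\,\ov w=\ov w\,z'$ by \eqref{conj}.
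Hence $(z')\cdot w\cdot(z)$ and $(z'z)\cdot w\cdot(z'z)$ represent the same element, and the former is not rigid.
Its consecutive letters are apart, and $y,z,z'$ are distinct.
So its alternating factors in $p,z$ have length less than $k$, those in $p,z'$ have length less than $k'$, and the longest one in $p,y$ is $(p,y,p)$.
Therefore $m(y,p)=3$.

In particular $y\in N$, so $y$ has order $2$ and $z,z'$ commute.
Applying the same conclusion to the pairs $(z,y)$ and $(z',y)$ gives $m(z',p)=m(z,p)=3$.
Thus $\langle z,p,z'\rangle$ is a quotient of the symmetric group $\mathfrak S_4$ in which $py$ is the image of a $4$-cycle.
So $(py)^4=1=(py)^3$ and $p=y$, which is absurd.

\smallskip\noindent
\emph{Step 3: we do not have $x\perp q$.}
Suppose that $x\perp q$.
Then $n\ge1$, and by monotonicity $x\perp t$ for all $t\in\{a,s_0,\dots,s_{n-1}\}$.

Assume first that $m$ is even.
Let $q'$ be the last letter of the word $(a)\cdot c(s_0,s_1)\cdots c(s_{n-2},s_{n-1})$ attached to the branch $(s_0,\dots,s_{n-1})$.
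We have $q'\ne q$ and $q'\perp x$, and $q'$ is apart from $p$ because $(q',p)$ is a factor of $\pi$.
So Lemma \ref{centr} applies to this branch and to $Y=\{q,p,x\}$: the centralizer of $q$ in $\langle Y\rangle$ is $\{1,q,x,qx\}$.
Let $d=c(q,p)$ and $x'=\ov d^{\,-1}x\,\ov d$.
By \eqref{conj} the centralizer of $p$ in $\langle Y\rangle$ is $\{1,p,x',px'\}$.
It contains $\ov c\notin\{1,p\}$, so $x'\in\langle p,x\rangle$.
However, $x'$ is represented by
\[
d^{-1}\cdot(x)\cdot d=(q,p,\dots,q,p,x,p,q,\dots,p,q)\,,
\]
which is rigid since $m\ge4$, and which contains $q$.
This is a contradiction.

Assume now that $m$ is odd.
By Lemma \ref{probe}\,(1), $a$ is apart from $p$.
Moreover $m(p,a)=\infty$.
Indeed, otherwise $a$ would be a successor, it would be apart from $q$ by Lemma \ref{probe}\,(1) and Step 2, and it would be thin by Step 1.
So
\[
w=c\cdot(a)\cdot c^{-1}=(x,p,\dots,x,p,a,p,x,\dots,p,x)
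\]
is rigid.
Since $a$ commutes with $x$, $\ov w$ commutes with $p$ by \eqref{conj}.
Around its first junction, $\pi\cdot w\cdot\pi^{-1}$ reads $(t,p,q,x,p,t')$, with $t\in\{a,s_0,\dots,s_{n-1}\}$ and $t'\in\{x,a\}$.
The triples $(p,q,x)$ and $(q,x,p)$ do not alternate, so the only operation across the junction exchanges $q$ and $x$.
It produces $(t,p,x,q,p,t')$.
Here no three consecutive letters alternate, because $t\ne x$ and $t'\ne q$, and all consecutive letters other than $x,q$ are apart.
The second junction is symmetric.
So the four words obtained by performing or not the two exchanges form a sealed set.
They all begin with $a$, against Lemma \ref{probe}\,(3).

\smallskip
By Steps 1, 2 and 3, every successor $x$ is thin and apart from $q$, and $m(p,x)$ is odd.
So $(s_0,\dots,s_n,x)$ is a branch.

\smallskip\noindent
\emph{Step 4: if $t\perp x$, then $t\perp p$.}
Suppose not.
As $x$ is apart from $p$ and from $q$, the letter $t$ lies in the vertex group of neither; hence it is apart from $p$ and different from $q$.
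The word $w=c\cdot(t)\cdot c^{-1}$ represents an element which commutes with $p$.
The longest alternating factor of $w$ containing $t$ is $(p,t,p)$.
So, if $m(p,t)\ne3$, then $w$ is rigid, and so is $\pi\cdot w\cdot\pi^{-1}$ (the junctions are as in Step 1).
This contradicts Lemma \ref{probe}\,(3).
If $m(p,t)=3$, then $t$ is a successor, hence is apart from $q$.
Lemma \ref{centr} with $Y=\{p,x,t\}$ gives $\ov w\in\{1,p\}$.
By \eqref{conj} this means $t\in\{1,x\}$, which is absurd.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Proposition \ref{extend} and induction, every sequence of letters $(s_0,\dots,s_n)$, $n\ge1$, with $s_0$ thick, $3\le m(s_{i-1},s_i)<\infty$ and $s_{i-1}\ne s_{i+1}$ is a monotone branch.

We define a datum $\Delta$ on the vertex groups of Lemma \ref{vertex}.
Join distinct vertices $u,v$ by an edge labelled $2$ if $G_u$ and $G_v$ commute.
If there are letters $s\in G_u$ and $t\in G_v$ with $3\le m(s,t)<\infty$, join them by an edge $e$ with $m(e)=m(s,t)$, $z_{e,u}=s$ and $z_{e,v}=t$.
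The pair $(s,t)$ is unique.
This is clear if both letters are thin.
If $s$ is thick, then $t$ is thin, and a second pair $(s',t)$ would give a sequence $(s,t,s')$ which is not a branch.

By construction the M-operations are the $\Delta$-operations, and the inclusions of the $G_v$ induce a surjective homomorphism $G(\Delta)\to G$ mapping $S(\Delta)$ onto $S$.
It is injective, since a word representing $1$ in $G$ can be transformed into the empty word by these operations.

Let $r$ be a thick vertex, $T$ its component in $\Gamma_{\ge3}$, and $r=v_0,v_1,\dots,v_n$ a path in $T$ without backtracking, with edges $e_1,\dots,e_n$, $n\ge1$.
If $v_1,\dots,v_{n-1}$ are thin, then $(z_{e_1,v_0},z_{e_1,v_1},z_{e_2,v_2},\dots,z_{e_n,v_n})$ is a sequence as above, hence a monotone branch.
By induction on $n$ it follows that, for every such path, $v_n$ is thin, $m(e_n)$ is odd, and $\lk(v_n)\subset\lk(v_{n-1})$.
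In particular no such path returns to $r$, so $T$ is a tree, and (A1), (A2) and (A3) hold.
\end{proof}

\section{Quasi-Dyer systems}\label{sec5}

To prove Theorem \ref{qd} we compare a quasi-Dyer system with an auxiliary Dyer system.
We need the following results, in which $D_Z$ denotes the subgroup generated by $Z$.

\begin{thm}[Paris--Soergel {\cite[Proposition 2.8 and Lemma 6.1]{PS}}]\label{ps}
Let $(D,Y)$ be a Dyer system and let $Z,Z'\subset Y$.
\begin{itemize}
\item[(1)] Each coset $dD_Z$ has a unique element $d_0$ of minimal syllabic length, and $\lg(d_0h)=\lg(d_0)+\lg(h)$ for all $h\in D_Z$. The symmetric statement holds for $D_Zd$.
\item[(2)] If $d_0$ has minimal syllabic length in $D_Zd_0D_{Z'}$, then $D_Z\cap d_0D_{Z'}d_0^{-1}=D_{Z''}$, where $Z''=Z\cap d_0Z'd_0^{-1}$.
\end{itemize}
\end{thm}

Let $(G,X)$ be a quasi-Dyer system with datum $\Delta$.
To each vertex $v$ we attach an abelian group $K_v$, a generating set $Y_v$ of $K_v$, and a bijection $\lambda_v:K_v\to G_v$.
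\begin{itemize}
\item If $v$ is not split, $K_v$ is a copy of $G_v$ generated by $Y_v=\{y_v\}$, and $\lambda_v(y_v^i)=x_v^i$. If $v$ is thin, we also write $\sigma_v=y_v$.
\item If $v$ is split and $|G_v|=2k$, then $K_v=\langle y_v\rangle\times\langle\sigma_v\rangle$, where $y_v$ has order $k$ and $\sigma_v$ has order $2$. We set $Y_v=\{y_v,\sigma_v\}$ and $\lambda_v(y_v^i\sigma_v^\epsilon)=x_v^{i+\epsilon k}$ for $0\le i<k$ and $\epsilon\in\{0,1\}$.
\end{itemize}
If $v$ lies on a braid edge, then $\lambda_v(h\sigma_v)=\lambda_v(h)z_v$ for all $h\in K_v$.
Let $D$ be the quotient of the free product of the $K_v$ by the relations $[K_u,K_v]=1$ for $u\in\lk(v)$ and $(\sigma_u\sigma_v)^{m(e)}=1$ for each braid edge $e=\{u,v\}$.
With $Y=\bigsqcup_vY_v$, the pair $(D,Y)$ is a Dyer system.
Its datum is admissible, so Lemma \ref{wp} applies to it.
In particular the $K_v$ embed in $D$.
Also, a word whose letters are powers of pairwise distinct elements of $Y$ is reduced, and only commutations apply to it.

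\begin{prop}\label{bij}
There is a bijection $\lambda:D\to G$ which is induced by $\lambda_v$ on each $K_v$ and satisfies
\begin{equation}\label{mult}
\lambda(dd')=\lambda(d)\lambda(d')\quad\text{whenever}\quad\lg(dd')=\lg(d)+\lg(d')\,.
\end{equation}
It maps each coset $dK_v$ onto $\lambda(d)G_v$, and $\lambda(d\sigma_v)=\lambda(d)z_v$ if $v$ lies on a braid edge.
\end{prop}

\begin{proof}
Given $d\in D$, choose a reduced word for $d$, apply the appropriate $\lambda_v$ to each letter, and let $\lambda(d)$ be the product in $G$.
Operations of type II in $D$ become relations of $G$, so $\lambda$ is well defined.
It satisfies \eqref{mult} and is induced by $\lambda_v$ on $K_v$.

To show that $\lambda$ is bijective we let $G$ act on the set $D$, following the method of van der Waerden \cite{vdW}.
For $d\in D$ and $s\in G_v$, write $d=d_0h$ with $h\in K_v$ and $d_0$ shortest in $dK_v$, and set
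\[
d*s=d_0\,\lambda_v^{-1}\bigl(\lambda_v(h)s\bigr)\,.
\]
This is a right action of $G_v$ whose orbits are the cosets of $K_v$.
If $v$ lies on a braid edge, then $d*z_v=d\sigma_v$, so the braid relations of $G$ are respected.
Let $u\in\lk(v)$ and write $d=d_0h_uh_v$, where $h_u\in K_u$, $h_v\in K_v$ and $d_0$ is shortest in $dD_{Y_u\cup Y_v}$.
By Theorem \ref{ps}\,(1), $\lg(d)=\lg(d_0)+\lg(h_u)+\lg(h_v)$.
So $d_0h_u$ is shortest in $dK_v$ and $d_0h_v$ is shortest in $dK_u$.
Thus $G_u$ acts on the coordinate $h_u$ alone and $G_v$ on the coordinate $h_v$ alone, and the two actions commute.

We have obtained a transitive right action of $G$ on $D$.
By \eqref{mult} and Theorem \ref{ps}\,(1), $\lambda(d*s)=\lambda(d)s$ for $s\in G_v$, hence $\lambda(d*g)=\lambda(d)g$ for all $g\in G$.
In particular $\lambda(1*g)=g$.
As $g\mapsto1*g$ is onto, it is the inverse of $\lambda$.
The last assertions follow from the equivariance of $\lambda$.
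\end{proof}

\begin{lem}\label{read}
The groups $G_v$ embed in $G$.
Let $u\ne v$, $s\in G_u\setminus\{1\}$ and $t\in G_v\setminus\{1\}$.
\begin{itemize}
\item[(1)] $st\notin S(X)\cup\{1\}$.
\item[(2)] $st=ts$ if and only if $u\in\lk(v)$.
\item[(3)] If $s$ and $t$ have order $2$, then $st$ has order $m(\{u,v\})$ if $\{u,v\}$ is an edge, and infinite order otherwise.
\end{itemize}
\end{lem}

\begin{proof}
The first assertion follows from Proposition \ref{bij}.
Let $h=\lambda_u^{-1}(s)$ and $h'=\lambda_v^{-1}(t)$.
The concatenation of reduced words for $h$ and $h'$, in either order, is reduced, so $st=\lambda(hh')$ and $ts=\lambda(h'h)$.
By Lemma \ref{wp}\,(2), $hh'$ lies in none of the groups $K_{v'}$, which gives (1).
If $u\notin\lk(v)$, no commutation exchanges a letter of $K_u$ with a letter of $K_v$, so $hh'\ne h'h$.
This gives (2).

In (3), $h$ and $h'$ are letters of $(D,Y)$.
Let $m$ be the announced order.
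For $1\le j<m$ no operation applies to $[h,h']_j$ or $[h',h]_j$, so these words are reduced and represent distinct elements.
Applying $\lambda$ gives $\ov{[s,t]_j}\ne\ov{[t,s]_j}$, that is, $(st)^j\ne1$.
If $m$ is finite, $(st)^m=1$ by the defining relations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qd}]
Part (1) follows from Lemma \ref{read}\,(1).

Let $(G,X)$ be strongly marked with Property $\DD$, and let $\Delta^*$ be its admissible datum.
By Lemma \ref{vertex} the vertex groups of $\Delta^*$ are the cyclic groups $\langle x\rangle$, $x\in X$.
By (A1) and (A2), each braid edge with a thick end has an odd label and a thin end.
So $(G,X)$ is the quasi-Dyer system with datum $\Delta^*$, which proves (3).

A quasi-Dyer system with admissible datum has Property $\DD$ by Theorem \ref{main}.
Conversely, if a quasi-Dyer system with datum $\Delta$ has Property $\DD$, then by (1) and (3) it is also the quasi-Dyer system of an admissible datum $\Delta^*$.
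Lemma \ref{read} shows that the datum of a quasi-Dyer system is determined by $(G,X)$.
So $\Delta=\Delta^*$, which proves (2).
\end{proof}

\section{Parabolic subgroups}\label{sec6}

We start with the characterization of Dyer systems.
It shows that the phenomenon observed in \cite[Example 2.9]{PS} is the only obstruction.

\begin{proof}[Proof of Proposition \ref{char}]
Dyer systems have both properties, by Theorems \ref{main} and \ref{ps}\,(1).
Let $(G,X)$ be strongly marked with Property $\DD$, and suppose that it is not a Dyer system.
By Theorem \ref{qd} its datum has a braid edge joining a thick vertex $r$ to a thin vertex $u$, and $(z_r,x_u)$ is a monotone branch.
The associated words $\pi$ and $\pi'$ of Section \ref{sec4} have the same length, and both are rigid by Lemma \ref{probe}\,(2), applied with $a$ and with $az_r$.
They represent the two elements of the coset $\ov\pi\langle x_u\rangle$, which therefore has no unique shortest element.
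\end{proof}

From now on $(G,X)$ is any quasi-Dyer system, and $(D,Y)$ and $\lambda$ are as in Section \ref{sec5}.
Note that $\lambda(Y)=X^+$.
A subset $Z\subset Y$ is \emph{closed} if $y_v\in Z$ implies $\sigma_v\in Z$ for each split vertex $v$.
We write $G_Z=\langle\lambda(Z)\rangle$.
Since $z_v$ is a power of $x_v$, the refined parabolic subgroups are the conjugates of the $G_Z$ with $Z$ closed.

\begin{lem}\label{two}
Let $Z,Z'\subset Y$ be closed and let $g\in G$.
There exist $h\in G_Z$ and a closed subset $Z''\subset Z$ such that $G_Z\cap gG_{Z'}g^{-1}=hG_{Z''}h^{-1}$.
\end{lem}

\begin{proof}
As $Z$ is closed, $D_Z$ is generated by some of the groups $K_v$ and some of the $\sigma_v$ with $v$ split, and $G_Z$ is generated by the corresponding $G_v$ and $z_v$.
So $\lambda(D_Z)=G_Z$ by the last assertions of Proposition \ref{bij}, and likewise for every closed set.
By \eqref{mult} and Theorem \ref{ps}\,(1) it follows that $\lambda(D_Zd)=G_Z\lambda(d)$ and $\lambda(dD_{Z'})=\lambda(d)G_{Z'}$ for all $d\in D$.
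Hence $\lambda(D_ZdD_{Z'})=G_Z\lambda(d)G_{Z'}$.

Let $d_0$ be shortest in $D_Z\lambda^{-1}(g)D_{Z'}$ and let $g_0=\lambda(d_0)$.
Then $g=hg_0h'$ with $h\in G_Z$ and $h'\in G_{Z'}$.
For $d\in D_Z$ and $d'\in D_{Z'}$ we have $\lambda(dd_0)=\lambda(d)g_0$ and $\lambda(d_0d')=g_0\lambda(d')$, again by \eqref{mult} and Theorem \ref{ps}\,(1).
Since $\lambda$ is injective, $\lambda(d)g_0=g_0\lambda(d')$ if and only if $dd_0=d_0d'$.
So Theorem \ref{ps}\,(2) gives
\[
G_Z\cap g_0G_{Z'}g_0^{-1}=\lambda(D_Z\cap d_0D_{Z'}d_0^{-1})=\lambda(D_{Z''})\,,\qquad Z''=Z\cap d_0Z'd_0^{-1}\,.
\]
In particular $\lambda(D_{Z''})$ is a subgroup.
If $v$ is split and $y_v\in Z''$, this subgroup contains $x_v$, hence $z_v=\lambda(\sigma_v)$.
So $\sigma_v\in D_{Z''}$, and $\sigma_v\in Z''$ by Lemma \ref{wp}\,(2).
Thus $Z''$ is closed and $\lambda(D_{Z''})=G_{Z''}$.
Conjugating by $h$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inter}]
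By Lemma \ref{two}, the intersection of finitely many of the $P_i$ is a refined parabolic subgroup.
Suppose that $X$, hence $Y$, is finite.
Among these finite intersections choose one, $P=gG_Zg^{-1}$ with $Z$ closed, for which $|Z|$ is minimal.
For $i\in I$, Lemma \ref{two} gives $P\cap P_i=ghG_{Z''}h^{-1}g^{-1}$ with $h\in G_Z$ and $Z''\subset Z$ closed.
By minimality $Z''=Z$, so $P\subset P_i$.
Hence $\bigcap_{i\in I}P_i=P$.
\end{proof}

\end{document}
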